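\documentclass[USenglish]{lipics-v2019}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,tikz}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\wFr}{\mathsf{wF}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\dHa}{\overrightarrow{\mathsf{H}}}
\newcommand{\Ve}{\mathsf{V}}
\newcommand{\PP}{\textsc{Product Partition}}

\title{Hardness of Curve-Restricted Simplification from a Single Sawtooth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Curve simplification, Fr\'echet distance, Hausdorff distance, NP-hardness}
\ccsdesc{Theory of computation~Computational geometry}

\begin{document}
\maketitle

\begin{abstract}
In \emph{curve-restricted simplification}, a polygonal curve $P$ is to be replaced by a nearby curve with as few vertices as possible, taken in order from anywhere on $P$. Van de Kerkhof, Kostitsyna, L\"offler, Mirzanezhad and Wenk proved this problem NP-hard in the plane under five measures: the Fr\'echet distance, the weak Fr\'echet distance, and the three variants of the Hausdorff distance. We give a short proof that treats all five at once. The input is a sawtooth with one triangular tooth per number of a \PP\ instance. The side of the tooth on which the simplification turns decides whether we multiply or divide by that number. The proof shows in addition that the problem is hard for $x$-monotone curves, and that it is strongly NP-hard under the Fr\'echet distance.
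\end{abstract}

\section{Introduction}\label{sec:intro}

Maps, trajectories and time series often contain far more vertices than their users need. \emph{Curve simplification} asks to replace a polygonal curve $P$ by a curve $P'$ that has few vertices and stays within a given distance of $P$. The classical methods~\cite{dp73,ii88} compare each edge of $P'$ with the piece of $P$ that it replaces. In \emph{global curve simplification} (GCS), only the distance between the two complete curves is bounded.

The complexity of GCS depends on where the vertices of $P'$ may lie. The central hardness theorem of van de Kerkhof et al.~\cite[Section~5]{gcs} concerns vertices that may lie anywhere on $P$: this version is NP-hard under each of the five usual continuous distance measures. Our purpose is to give a simpler proof of that theorem.

\subsection{Existing Work on the Hardness of GCS}\label{sec:related}

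Van Kreveld et al.~\cite{klw} study simplifications that use only vertices of $P$. They show NP-hardness under the undirected Hausdorff distance and give a polynomial-time algorithm for the Fr\'echet distance, which was later improved to cubic time~\cite{bc,gcs}. With arbitrary vertices, GCS is NP-hard under the undirected Hausdorff distance~\cite{gcs} and under the directed one from $P$ to $P'$~\cite{kkl}.

For vertices on the curve, van de Kerkhof et al.~\cite{gcs} reduce from \textsc{Subset Sum}. Their template is a zigzag with split, enumeration and pinhole gadgets, and they instantiate it three times. One pinhole gadget handles the Fr\'echet distance. A second handles the directed Hausdorff distance from $P'$ to $P$. For the other three measures the first pinhole is no longer exact, and they estimate how much it leaks. Filtser et al.~\cite{fmw} adapt the same template to graph simplification. We know of no other proof of the theorem.

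The template was inspired by the hardness proofs of Kostitsyna et al.~\cite{klps} for minimum-link paths. Before that, Buchin et al.~\cite{bds} proved the shortcut Fr\'echet distance NP-hard by sending a path through small holes and letting it choose between mirrors. We take this general scheme from~\cite{bds,klps,gcs}, and the use of approximate pinholes from~\cite{gcs}. Our contribution is a smaller, multiplicative gadget and a way to dispose of all five measures in one step.

\section{Classification}\label{sec:class}

\subsection{Distance Measures}\label{sec:measures}

We view a polygonal curve with $n$ vertices as a piecewise linear map $P:[1,n]\to\Reals^d$. The \emph{Fr\'echet distance} $\Fr(P,Q)$ is the infimum of $\max_t\|P(\sigma(t))-Q(\theta(t))\|$, where $\sigma$ and $\theta$ are continuous, non-decreasing, and traverse the two domains from start to end. For polygonal curves the infimum is attained~\cite{ag}. Allowing $\sigma$ and $\theta$ to backtrack gives the \emph{weak Fr\'echet distance} $\wFr(P,Q)$. The \emph{directed Hausdorff distance} is $\dHa(P,Q)=\max_{p\in P}\min_{q\in Q}\|p-q\|$, and the \emph{Hausdorff distance} $\Ha(P,Q)$ is the larger of $\dHa(P,Q)$ and $\dHa(Q,P)$.

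Call a distance measure $D$ \emph{admissible} if, for all curves $P$ and $Q$,
\[
\min\{\dHa(P,Q),\dHa(Q,P)\}\le D(P,Q)\le\Fr(P,Q).
\]
The definitions give $\Ha\le\wFr\le\Fr$, so all five measures are admissible.

As a tool we use the classical uniform error for functions (see, e.g.,~\cite{ii86}). A planar curve is \emph{$x$-monotone} if its $x$-coordinate strictly increases along it. Suppose that the $x$-coordinate never decreases along $P$, and that $Q$ is the graph of a function $g$ over the same range of $x$. Their \emph{vertical distance} is
\[
\Ve(P,Q)=\max_{(x,y)\in P}|y-g(x)|.
\]
Matching $(x,y)$ with $(x,g(x))$ shows that $\Fr(P,Q)\le\Ve(P,Q)$.

\subsection{Vertex Restrictions}

Throughout, a \emph{simplification} of $P$ is a polygonal curve $\langle P(t_1),\dots,P(t_k)\rangle$ with real parameters $1=t_1<\dots<t_k=n$. Given $P$, a threshold $\delta$ and an integer $k$, the \emph{curve-restricted GCS problem under $D$} asks whether some simplification $P'$ with at most $k$ vertices has $D(P,P')\le\delta$.

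\subsection{New Results}\label{sec:results}

In Section~\ref{sec:hard} we prove that curve-restricted GCS is NP-hard under every admissible measure, even for $x$-monotone curves in the plane (Theorem~\ref{thm:main}). This includes all five cases that~\cite{gcs} derives from its template. In Section~\ref{sec:strong}, which the main proof does not need, we use the same curve to obtain strong NP-hardness under the Fr\'echet distance (Theorem~\ref{thm:strong}). As far as we know, both strengthenings are new. Table~\ref{tab:results} compares the statements.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Distance & Template of~\cite{gcs} & This paper\\
\hline\hline
$\dHa(P,P')$ & weakly NP-hard & NP-hard for $x$-monotone curves\\ \hline
$\dHa(P',P)$ & weakly NP-hard & NP-hard for $x$-monotone curves\\ \hline
$\Ha(P,P')$ & weakly NP-hard & NP-hard for $x$-monotone curves\\ \hline
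$\wFr(P,P')$ & weakly NP-hard & NP-hard for $x$-monotone curves\\ \hline
$\Fr(P,P')$ & weakly NP-hard & NP-hard for $x$-monotone curves;\\
 & & strongly NP-hard in general\\ \hline
\end{tabular}
\caption{Curve-restricted GCS in the plane. For $\Ha$, a separate reduction in~\cite[Section~9]{gcs} gives strong NP-hardness on self-intersecting curves; we do not revisit that result.}
\label{tab:results}
\end{table}

\subsection{Discussion}

Two choices shorten the proof. The first is to encode products instead of sums. The two sides of an isosceles triangle act on slopes as a multiplication and its inverse, so a single gadget with three vertices per number suffices. The template uses four gadgets, with twenty vertices in total, per number.

The second is to keep the curve $x$-monotone. Such a curve can be stretched until it is almost horizontal. Its simplifications are then almost horizontal too, and every admissible measure is close to the vertical distance. We therefore need no gadgets tailored to a measure and no point-to-segment distance computations. All we evaluate is a piecewise linear function at the $x$-coordinates of the input vertices.

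\section{NP-Hardness of Curve-restricted GCS}\label{sec:hard}

We reduce from \PP: given positive integers $a_1,\dots,a_m$, decide whether there are signs $s_i\in\{-1,+1\}$ with $\prod_i a_i^{s_i}=1$. We call such signs a \emph{solution}. Ng et al.~\cite{nbck} show that this problem is NP-complete in the strong sense.\footnote{This section needs only ordinary NP-hardness, which follows from \textsc{Exact Cover}~\cite{karp} by the standard encoding with primes. After duplicating the sets, we may assume that each element $e$ lies in $d_e\ge2$ sets. Give the elements distinct small primes $p_e$. Take the number $\prod_{e\in S}p_e$ for each set $S$, and one more number $\prod_e p_e^{d_e-2}$, whose sign we may assume to be $+1$. If $e$ lies in $c_e$ sets of sign $+1$, then $p_e$ has exponent $2c_e-2$ in the signed product. So the product is $1$ exactly when these sets form an exact cover.} By deleting the ones and cubing the other numbers, we may assume that $a_i\ge8$ for all $i$, and that $m\ge1$. Let $N=\prod_i a_i$, and note that $\sum_i a_i\le N$.

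\subsection{Overview}

We build a sawtooth $Z$ with $m$ teeth that point alternately down and up; see Figure~\ref{fig:saw}. Consider a simplification with $m+2$ vertices and vertical distance about $1$. It must turn exactly once on each tooth. Between two teeth, $Z$ moves steeply between heights $-1$ and $1$, so the simplification must pass there at height about $0$. On each tooth, the amount by which its inverse slope exceeds $1$ in absolute value is either multiplied or divided by $a_i$. The endpoints of $Z$ force this amount to start and end at about the same value $z$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.68cm,y=0.55cm]
\draw[gray] (-1.6,0)--(16.8,0) node[right]{$0$};
\draw[gray,dotted] (-1.6,1)--(16.8,1) node[right]{$1$};
\draw[gray,dotted] (-1.6,-1)--(16.8,-1) node[right]{$-1$};
\draw[thick] (-1.03,1)--(0,-1)--(0.4,1)--(3.9,-3.5)--(7.4,1)--(7.8,-1)
  --(11.3,3.5)--(14.8,-1)--(15.2,1)--(16.23,-1);
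\draw[red,thick,dashed] (-1.03,1)--(3.576,-3.084)--(11.624,3.084)--(16.23,-1);
\fill[red] (-1.03,1) circle (2pt) node[above]{$q_0$};
\fill[red] (3.576,-3.084) circle (2pt) node[left]{$q_1$};
\fill[red] (11.624,3.084) circle (2pt) node[right]{$q_2$};
\fill[red] (16.23,-1) circle (2pt) node[below]{$q_3$};
\node[below] at (0,-1) {$r_0$};
\node[above] at (0.4,1) {$\ell_1$};
\node[above] at (7.4,1) {$r_1$};
\node[below] at (7.8,-1) {$\ell_2$};
\node[below] at (14.8,-1) {$r_2$};
\node[above] at (15.2,1) {$\ell_3$};
\end{tikzpicture}
\caption{The curve $Z$ for $a_1=a_2=8$, with $z$ and $\eta$ exaggerated. Feet are labeled by their $x$-coordinates. The dashed simplification multiplies by $a_1$ and then divides by $a_2$.}
\label{fig:saw}
\end{figure}

\subsection{Exact construction}\label{sec:construction}

The curve has two parameters $z>0$ and $\eta\ge0$. In this section we set
\[
z=N^{-2},\qquad \eta=N^{-6},
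\]
but Lemmas~\ref{lem:tooth}--\ref{lem:complete} hold for all values. Let $h_i=(a_i-1)/2>3$, and define
\[
r_0=0,\qquad \ell_{i+1}=r_i+\eta\quad(0\le i\le m),\qquad r_i=\ell_i+2h_i\quad(1\le i\le m).
\]
To treat both orientations together, write $[x,y]_i$ for the point $(x,(-1)^iy)$. For $1\le i\le m$, \emph{tooth $i$} is the chain
\[
T_i=\big\langle\,[\ell_i,-1]_i,\ [\ell_i+h_i,h_i]_i,\ [r_i,-1]_i\,\big\rangle .
\]
Its middle vertex is its \emph{apex}. The whole curve has $3m+4$ vertices:
\[
Z=\big\langle\,[-1-z,1]_0,\ [r_0,-1]_0,\ T_1,\dots,T_m,\ [\ell_{m+1},-1]_{m+1},\ [\ell_{m+1}+1+z,1]_{m+1}\,\big\rangle .
\]
We call the vertices $[r_i,-1]_i$ and $[\ell_{i+1},-1]_{i+1}$, for $0\le i\le m$, the \emph{feet} of $Z$.

\subsection{Proof of the construction}\label{sec:proof}

A simplification $Q=\langle q_0,\dots,q_{m+1}\rangle$ of $Z$, with $q_i=[x_i,y_i]_i$, is \emph{regular} if $q_i\in T_i$ and $y_i>0$ for $1\le i\le m$. We describe its vertices by
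\[
u_i=\frac{x_i-\ell_i}{y_i}-1\quad(1\le i\le m+1),\qquad
v_i=\frac{r_i-x_i}{y_i}-1\quad(0\le i\le m).
\]
Since $q_0$ and $q_{m+1}$ are the endpoints of $Z$, we have $y_0=y_{m+1}=1$ and $v_0=u_{m+1}=z$. The first lemma says what happens on a tooth, and the second what happens between two teeth.

\begin{lemma}\label{lem:tooth}
Let $q_i\in T_i$ with $y_i>0$. Then $u_i,v_i\ge0$ and $v_i=a_i^{s_i}u_i$, where $s_i=+1$ on the left edge and $s_i=-1$ on the right edge. The $L_1$-distance from $q_i$ to the apex is $y_i\max\{u_i,v_i\}$. Every pair of positive numbers $(u_i,v_i)$ with $v_i=a_i^{\pm1}u_i$ comes from such a point.
\end{lemma}
\begin{proof}
On the left edge, $x_i=\ell_i+h_i-th_i$ and $y_i=h_i-t(h_i+1)$ with $0\le t<h_i/(h_i+1)$. Hence $x_i-\ell_i-y_i=t$ and $r_i-x_i-y_i=(2h_i+1)t=a_it$. This gives $u_i=t/y_i$ and $v_i=a_iu_i$. The $L_1$-distance to the apex is $th_i+t(h_i+1)=a_it=y_iv_i$. As $t$ runs through its range, $t/y_i$ takes every value in $[0,\infty)$. The right edge is the mirror image, with $u_i$ and $v_i$ exchanged.
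\end{proof}

For a regular simplification and $0\le i\le m$, put $\Delta_i=x_{i+1}-x_i$ and $e_i=u_{i+1}-v_i$.

\begin{lemma}\label{lem:link}
A regular simplification satisfies $\Delta_i\ge y_i+y_{i+1}$, so it is the graph of a $1$-Lipschitz function $g$. For $0\le i\le m$,
\[
(-1)^ig(r_i)=\frac{\eta y_i+y_iy_{i+1}e_i}{\Delta_i},\qquad
(-1)^{i+1}g(\ell_{i+1})=\frac{\eta y_{i+1}-y_iy_{i+1}e_i}{\Delta_i}.
\]
\end{lemma}
\begin{proof}
The points $r_i$ and $\ell_{i+1}$ cut $[x_i,x_{i+1}]$ into pieces of lengths $A=y_i(1+v_i)$, $\eta$ and $B=y_{i+1}(1+u_{i+1})$. Their sum $\Delta_i$ is at least $y_i+y_{i+1}$, the height difference of $q_i$ and $q_{i+1}$. By linear interpolation, the two left-hand sides equal $\big(y_i(\eta+B)-y_{i+1}A\big)/\Delta_i$ and $\big(y_{i+1}(\eta+A)-y_iB\big)/\Delta_i$. Finally, $y_iB-y_{i+1}A=y_iy_{i+1}e_i$.
\end{proof}

By Lemma~\ref{lem:tooth}, a regular simplification has signs $s_i$ with $u_{i+1}=a_i^{s_i}u_i+e_i$ for $1\le i\le m$. Unrolling this from $u_1=z+e_0$ to $u_{m+1}=z$ yields
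\begin{equation}\label{eq:unroll}
z\,\Big|1-\prod_{i=1}^m a_i^{s_i}\Big|
=\Big|\sum_{i=0}^m e_i\prod_{j=i+1}^m a_j^{s_j}\Big|
\le N\sum_{i=0}^m|e_i| .
\end{equation}
We can now prove the two directions of the reduction.

\begin{lemma}\label{lem:complete}
Let $s$ be a solution such that $z_i:=z\prod_{j\le i}a_j^{s_j}\le1/\max_ja_j$ for $0\le i\le m$. (For $z=N^{-2}$, every solution has this property.) Then $Z$ has a regular simplification $Q$ with $\Ve(Z,Q)\le1+\eta$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:tooth} to choose $q_i\in T_i$ with $(u_i,v_i)=(z_{i-1},z_i)$. Since $z_0=z_m=z$, all $e_i$ are zero. Along $Z$, the error $y-g(x)$ is piecewise linear. It breaks only at the $q_i$, where it vanishes, and at the feet and apexes. So it suffices to check these.

By Lemma~\ref{lem:link}, $|g(r_i)|$ and $|g(\ell_{i+1})|$ are at most $\eta$. Thus the absolute error at each foot is at most $1+\eta$. Since $g$ is $1$-Lipschitz and its graph contains $q_i$, the absolute error at the apex of $T_i$ is at most the $L_1$-distance from $q_i$ to that apex. This distance is $y_i\max\{z_{i-1},z_i\}\le h_i/a_i<1$.
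\end{proof}

\begin{lemma}\label{lem:sound}
Let $z=N^{-2}$ and $\eta=N^{-6}$. If $Z$ has a simplification $Q$ with at most $m+2$ vertices and $\Ve(Z,Q)\le1+2\eta$, then the instance has a solution.
\end{lemma}
\begin{proof}
As $Z$ is $x$-monotone, $Q$ is the graph of a function $g$. The error bound at the feet gives
\begin{equation}\label{eq:feet}
(-1)^ig(r_i)\le2\eta\quad\text{and}\quad(-1)^{i+1}g(\ell_{i+1})\le2\eta\qquad(0\le i\le m).
\end{equation}
So for $1\le i\le m$, the function $(-1)^ig$ is below $1$ at both ends of $[\ell_i,r_i]$. At the midpoint it is at least $h_i-1-2\eta>1$. Its maximum on this interval is therefore attained in the interior, at a vertex $q_i$ of $Q$ with $y_i>1$. This vertex lies on $Z$, hence on $T_i$. These $m$ vertices and the two endpoints are all the vertices that $Q$ may have, so $Q$ is regular.

Lemma~\ref{lem:link} and~\eqref{eq:feet} now give $|e_i|\le y_iy_{i+1}|e_i|\le2\eta\Delta_i$. The $\Delta_i$ add up to the width of $Z$, which is $2+2z+(m+1)\eta+\sum_i(a_i-1)\le 3+N\le2N$. By~\eqref{eq:unroll},
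\[
\Big|1-\prod_i a_i^{s_i}\Big|\le\frac{4\eta N^2}{z}=\frac4{N^2}<\frac1N .
\]
Since $N\prod_i a_i^{s_i}=\prod_i a_i^{1+s_i}$ is an integer, it follows that $\prod_i a_i^{s_i}=1$.
\end{proof}

\subsection{NP-hardness under all admissible measures}

It remains to pass from the vertical distance to the other measures.

\begin{lemma}\label{lem:flat}
Let $P$ be an $x$-monotone curve whose edges have slopes in $[-L,L]$. For every simplification $P'$ of $P$ and every admissible $D$,
\[
D(P,P')\le\Ve(P,P')\le(1+L)\,D(P,P').
\]
\end{lemma}
\begin{proof}
The first inequality is $D\le\Fr\le\Ve$. For the second, let $P$ and $P'$ be the graphs of $f$ and $g$. The function $f$ is $L$-Lipschitz, and so is $g$, because every edge of $P'$ is a chord of $P$. For all $x$ and $x'$,
\[
|f(x)-g(x)|\le|f(x)-g(x')|+L|x-x'|\le(1+L)\,\big\|(x,f(x))-(x',g(x'))\big\| .
\]
Minimizing over $x'$ and maximizing over $x$ gives $\Ve(P,P')\le(1+L)\dHa(P,P')$. Exchanging $f$ and $g$ gives $\Ve(P,P')\le(1+L)\dHa(P',P)$. One of these two directed distances is at most $D(P,P')$.
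\end{proof}

\begin{theorem}\label{thm:main}
The curve-restricted GCS problem in the plane is NP-hard under every admissible distance measure, even for $x$-monotone curves. In particular, this holds for the Fr\'echet distance, the weak Fr\'echet distance, the Hausdorff distance, and both directed Hausdorff distances.
\end{theorem}
\begin{proof}
Let $P$ be $Z$ with all $x$-coordinates multiplied by $4/\eta^2$, and set $\delta=1+\eta$ and $k=m+2$. All numbers are rationals with $O(\log N)$ bits, so the reduction takes polynomial time. Stretching maps the simplifications of $Z$ bijectively to those of $P$ and preserves vertical distances. The slopes of $Z$ are at most $2/\eta$ in absolute value, so Lemma~\ref{lem:flat} applies to $P$ with $L=\eta/2$.

If the instance has a solution, Lemma~\ref{lem:complete} gives a simplification $P'$ with $k$ vertices and $D(P,P')\le\Ve(P,P')\le\delta$. Conversely, let $P'$ be a simplification with at most $k$ vertices and $D(P,P')\le\delta$. Then $\Ve(P,P')\le(1+\eta/2)(1+\eta)\le1+2\eta$, and Lemma~\ref{lem:sound} gives a solution.
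\end{proof}

The theorem carries over to $\Reals^d$ for all $d\ge2$, since a simplification of a planar curve lies in the same plane.

\section{Strong NP-Hardness under the Fr\'echet Distance}\label{sec:strong}

The reduction above uses exponentially small values of $\eta$ and $z$. Under the Fr\'echet distance both can be avoided. We set $\eta=0$, so that consecutive teeth are joined by vertical edges, and we do not stretch. A vertical edge then acts like the twists of~\cite{bds} and the Fr\'echet pinholes of~\cite{gcs}: it moves by exactly twice the threshold against the direction of the simplification, which forces the simplification through its midpoint.

\begin{lemma}\label{lem:exact}
Let $\eta=0$ and $z>0$. If $Z$ has a simplification $Q$ with at most $m+2$ vertices and $\Fr(Z,Q)\le1$, then the instance has a solution.
\end{lemma}
\begin{proof}
Fix a Fr\'echet matching of cost at most $1$, and give each vertex of $Z$ a \emph{partner} on $Q$ that is matched to it. The partners appear along $Q$ in order. Call $y$ the \emph{$i$-height} of the point $[x,y]_i$. The partners of the two feet of $T_i$ have $i$-height at most $0$, and the partner of its apex has $i$-height at least $h_i-1>1$. So $Q$ has a vertex $q_i=[x_i,y_i]_i$ with $y_i>1$ strictly between the partners of the feet. Together with the endpoints $q_0$ and $q_{m+1}$, these are all the vertices of $Q$.

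For $0\le i\le m$, the consecutive feet $[r_i,-1]_i$ and $[\ell_{i+1},-1]_{i+1}=[r_i,1]_i$ therefore have their partners on the edge $q_iq_{i+1}$, in this order. The first partner has $i$-height at most $0$, and the second has $i$-height at least $0$. But the $i$-height strictly decreases along the edge, so both have height $0$. The only point of height $0$ within distance $1$ of these feet is $(r_i,0)$. Hence the edge passes through $(r_i,0)$.

The $x$-coordinate never decreases along $Q$, so $\ell_i=r_{i-1}\le x_i\le r_i$ for $1\le i\le m$. As $y_i>1$, the vertex $q_i$ is not on a vertical edge, and so it is on $T_i$. Thus $Q$ is regular, with $g(r_i)=0$ for $0\le i\le m$. All $e_i$ vanish by Lemma~\ref{lem:link}, and~\eqref{eq:unroll} gives $\prod_ia_i^{s_i}=1$.
\end{proof}

To allow a large $z$, we pad the instance so that the partial products never exceed $1$.

\begin{theorem}\label{thm:strong}
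The curve-restricted GCS problem in the plane under the Fr\'echet distance is strongly NP-hard.
\end{theorem}
\begin{proof}
By~\cite{nbck}, \PP\ is NP-hard for instances $b_1,\dots,b_\mu$ written in unary, and as before we may assume that all $b_j\ge8$. By Bertrand's postulate there is a prime $p$ with $\max_jb_j<p\le2\max_jb_j$. Let $a_1,\dots,a_m$, with $m=3\mu$, consist of $\mu$ copies of $p$, then $b_1,\dots,b_\mu$, and then $\mu$ more copies of $p$. Build $Z$ for this list with $z=1/p$ and $\eta=0$, and set $\delta=1$ and $k=m+2$.

Given a solution for the $b_j$, assign the sign $-1$ to the first $\mu$ copies of $p$ and $+1$ to the last $\mu$. This is a solution for the $a_i$ whose partial products are all at most $1$, so $z_i\le1/p=1/\max_ja_j$. Lemma~\ref{lem:complete} gives a simplification $Q$ with $k$ vertices and $\Fr(Z,Q)\le\Ve(Z,Q)\le1$. Conversely, a simplification with at most $k$ vertices and Fr\'echet distance at most $1$ gives a solution for the $a_i$ by Lemma~\ref{lem:exact}. Since $p$ divides no $b_j$, the copies of $p$ cancel, and a solution for the $b_j$ remains.

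After scaling by $2p$, the threshold and all coordinates are integers of absolute value $O(\mu p^2)$.
\end{proof}

\section{Conclusion}

One sawtooth shows that curve-restricted simplification is NP-hard under every measure between the directed Hausdorff and Fr\'echet distances, already for graphs of functions. Under the Fr\'echet distance it also gives strong NP-hardness. That last step relies on monotone matchings, and we do not obtain strong NP-hardness for the other four measures from this construction. It would be interesting to know whether the $x$-monotone case has a pseudo-polynomial algorithm under any of them.

\end{document}
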